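\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\BA{\mathbb A}\def\BC{\mathbb C}\def\BJ{\mathbb J}\def\BP{\mathbb P}
\def\BQ{\mathbb Q}\def\BZ{\mathbb Z}
\def\CD{\mathcal D}\def\CI{\mathcal I}\def\CL{\mathcal L}\def\CO{\mathcal O}
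\def\bk{\mathbf k}\def\bq{\mathbf q}\def\s{\sigma}
\title{Smooth Affine Deligne--Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth closed affine Deligne--Lusztig varieties of unramified groups, for all coweights, all $\sigma$-conjugacy classes and all parahoric levels. In residue characteristic at least five, their connected components are products of projective lines. Residue characteristics two and three each allow one further factor. We also classify the varieties that are rationally smooth, and those whose connected components are irreducible. This extends a theorem of Viehmann on moduli spaces of $p$-divisible groups.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $F$ be a non-archimedean local field of residue characteristic $p$. Write $\breve F$ for its completed maximal unramified extension and $\s$ for the Frobenius. Let $G$ be an unramified reductive group over $F$. To a dominant coweight $\mu$, an element $b\in G(\breve F)$ and a standard $\s$-stable parahoric subgroup $K\subset G(\breve F)$, Rapoport \cite{Rap05} attaches the closed \emph{affine Deligne--Lusztig variety}
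\[
X(\mu,b)_K=\{gK\mid g^{-1}b\s(g)\in K\Adm(\mu)K\},
\]
where $\Adm(\mu)$ is the $\mu$-admissible set. These varieties describe the reduced loci of Rapoport--Zink spaces and of moduli spaces of local shtukas. In mixed characteristic they are in general defined only as perfect schemes \cite{Zhu17,BS17}. We regard them as perfect schemes in both characteristics, and call a perfect scheme \emph{smooth} if it is locally the perfection of a smooth variety.

The question addressed here is which $X(\mu,b)_K$ are smooth. The analogous question has been answered for Schubert varieties in affine Grassmannians \cite{EM99,HR20}, and studied for local models in \cite{HPR20}. For affine Deligne--Lusztig varieties, the closest result we know is due to Viehmann \cite{Vie08}. It concerns moduli spaces of $p$-divisible groups, that is, $G=\GL_n$ with $\mu$ minuscule and $K$ hyperspecial. She proves that the reduced locus is smooth exactly when it has dimension zero or the bi-infinitesimal part of the isocrystal is simple of slope $2/5$ or $3/5$. For general groups, zero-dimensional cases have been classified by G\"ortz--He--Rapoport \cite{GHR22} and He--Nie--Yu \cite{HNY24}.

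\subsection{Main Result}
Write $\nu(b)$ for the dominant Newton point of $b$ and $\mu^\diamond$ for the $\s$-average of $\mu$. We call $(G,\mu,b,K)$ \emph{primitive} if $G$ is adjoint and $F$-simple, $X(\mu,b)_K\neq\emptyset$, and every simple coroot has a positive coefficient in $\mu^\diamond-\nu(b)$. The Hodge--Newton decomposition reduces our question to this case, cf.\ Theorem~\ref{thm:known}~(c).

Suppose that $G=\Res_{E/F}\PGL_n$ with $E/F$ unramified. Then $\mu$ is a tuple of $[E:F]$ coweights of $\PGL_n$, and $K$ fixes a facet whose vertices form a non-empty subset $V\subseteq\BZ/n$. We say that the datum has \emph{type $(n,\lambda,V)$} if $b$ is basic and $\mu$ has exactly one non-zero entry $\lambda$. Types are taken up to automorphisms of the affine Dynkin diagram.

\begin{alphatheorem}\label{thm:main}
Let $(G,\mu,b,K)$ be primitive and put $X=X(\mu,b)_K$.
\begin{enumerate}[(a)]
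\item The connected components of $X$ are irreducible if and only if the datum has one of the types
\begin{gather*}
(n,\omega_1,V)\ \text{with $V$ arbitrary},\qquad (n,\omega_2,\{0,2\})\ \text{with $n\geq5$ odd},\\
(n,k\omega_1,\{0\})\ \text{or}\ (n,\omega_k,\{0\})\ \text{with }\gcd(k,n)=1.
\end{gather*}
\item The variety $X$ is rationally smooth if and only if the type is $(n,\omega_1,V)$, $(5,\omega_2,\{0,2\})$, or one of
\[
(2,(2g+1)\omega_1,\{0\}),\quad(2g+1,2\omega_1,\{0\}),\quad(2g+3,\omega_2,\{0\})\qquad(g\geq1).
\]
\item The variety $X$ is smooth if and only if its type occurs in the following table.
\[
\begin{array}{l|l}
\text{type}&\text{connected components}\\\hline
(n,\omega_1,V)&\text{points}\\
(2,3\omega_1,\{0\}),\ (3,2\omega_1,\{0\}),\ (5,\omega_2,\{0\})&\BP^1\\
(5,\omega_2,\{0,2\})&\BP^1\times\BP^1\\
(2,5\omega_1,\{0\})\text{ with }p=2&\text{surfaces}\\
(2,7\omega_1,\{0\})\text{ with }p=3&\text{threefolds}
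\end{array}
\]
This is also equivalent to $X$ being $\BZ_\ell$-smooth for all primes $\ell\neq p$.
\end{enumerate}
\end{alphatheorem}

The last two rows come from singularities $xy=z^p$, which disappear on passing to the perfection. Ramified groups and groups that are not quasi-split are not treated here.

A perfect scheme has no useful tangent spaces, so our obstructions are topological. We first show that irreducible components meet unless the datum is in list~(a). At hyperspecial level, we then apply the Deligne--Lusztig reduction to $\s$-conjugation and to ordinary conjugation in parallel, an idea due to He \cite{He23}. This identifies the Poincar\'e polynomial of a component with that of the Jacobi factor of a plane curve singularity, which is rarely palindromic. Three families remain. We test integral Poincar\'e duality on them, as Billey--Mitchell \cite{BM10} do for Schubert varieties.

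\subsection{Applications}
Without any assumption on $b$, we obtain the following description.

\begin{alphacorollary}\label{cor:general}
Let $G$ be unramified. Assume that $p\geq5$ or that $\mu$ is minuscule. Then $X(\mu,b)_K$ is smooth if and only if each of its connected components is isomorphic to $(\BP^1)^r$ for some $r\geq0$.
\end{alphacorollary}

This applies to every Rapoport--Zink space whose reduced locus has perfection $X(\mu,b)_K$, since smoothness of that locus implies smoothness in our sense. There $\mu$ is minuscule, so each projective line comes from the coweight $\omega_2$ of a factor of type $A_4$ in a Levi subgroup. The only new factor created by parahoric level structure is $\BP^1\times\BP^1$.

We recall the results that we need in \S\ref{sec:prelim}, and reduce to a moduli problem of lattice chains in \S\ref{sec:lattices}. The three remaining families are analysed in \S\ref{sec:ranktwo}. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:general} are completed in \S\ref{sec:classification}.

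\section{Preliminary}\label{sec:prelim}
\subsection{Affine Deligne--Lusztig varieties}
Let $\CO$ be the ring of integers of $\breve F$, with residue field $\bk$, and let $\pi\in F$ be a uniformizer. We write $[a]\in\CO$ for the Teichm\"uller lift of $a\in\bk$. The $\s$-centralizer $\BJ_b(F)$ of $b$ acts on $X(\mu,b)_K$.

\begin{theorem}\label{thm:known}
Assume $X(\mu,b)_K\neq\emptyset$.
\begin{enumerate}[(a)]
\item \cite{He16} For $K\subseteq K'$, the projection $X(\mu,b)_K\to X(\mu,b)_{K'}$ is surjective.
\item \cite{Nie23} If the datum is primitive, then the connected components of $X(\mu,b)_K$ are the non-empty fibres of the Kottwitz map to $\pi_1(G)$.
\item \cite{CKV15,GHN19} Every connected component of $X(\mu,b)_K$ is a product of connected components of varieties attached to primitive data. Their groups are simple factors of adjoint groups of Levi subgroups of $G$, and their coweights are projections of conjugates of $\mu$.
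\item \cite{ZZ20,Nie22,HZZ21} Let $K$ be hyperspecial. The number of $\BJ_b(F)$-orbits of top-dimensional irreducible components is the multiplicity of the best integral approximation $\lambda(b)$ of $\nu(b)$ in the representation $V_\mu$ of the dual group. The stabilizer of each such component is a parahoric subgroup of $\BJ_b(F)$.
\item \cite{HV12,Tak22} If $G=\GL_n$ and $K$ is hyperspecial, then $X(\mu,b)_K$ is equidimensional.
\end{enumerate}
\end{theorem}

Part (b) is proved at Iwahori level and follows at other levels from (a). Part (c) combines the Hodge--Newton decomposition of \cite{GHN19} with two facts from \cite[\S2]{CKV15}. Passing to the adjoint group does not change connected components, and a Hodge--Newton indecomposable datum for a simple adjoint group is either primitive or has $\mu=0$.

\subsection{Cohomological smoothness}\label{sec:cohsmooth}
Let $\ell\neq p$ be a prime and $R\in\{\BZ_\ell,\BQ_\ell\}$. We suppress Tate twists. A scheme is \emph{$R$-smooth} if each connected component has some pure dimension $d$ and dualizing complex $R[2d]$. \emph{Rationally smooth} means $\BQ_\ell$-smooth. Smooth schemes are $\BZ_\ell$-smooth, and $\BZ_\ell$-smooth schemes are rationally smooth. We use three standard consequences of the definition.
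\begin{itemize}
\item The connected components of a rationally smooth scheme are irreducible. Indeed, on a connected quasi-compact open subset, the top Borel--Moore homology is $H^0$ and so has rank one.
\item Projective $R$-smooth schemes satisfy Poincar\'e duality over $R$.
\item If a non-empty product is $R$-smooth, then so is each factor, by the K\"unneth formula.
\end{itemize}
For a variety $Y$ over $\bk$ or $\BC$, let
\[
P(Y)=\sum_{i,j}(-1)^i\dim\bigl(\mathrm{gr}^W_jH^i_c(Y)\bigr)\,\bq^{j/2}
\]
be its virtual Poincar\'e polynomial. It is additive in stratifications, multiplicative in Zariski-locally trivial fibrations and invariant under universal homeomorphisms. If $Y$ is connected, projective and rationally smooth of dimension $d$, then $P(Y)$ is palindromic of degree $d$.

\subsection{Deligne--Lusztig reduction}
Let $\widetilde W$ be the extended affine Weyl group of $\GL_n$. We write $\CI$ for the standard Iwahori subgroup over either $\breve F$ or $\BC(\!(t)\!)$. For $x\in\widetilde W$, $b\in\GL_n(\breve F)$ and regular semisimple $\gamma\in\GL_n(\BC(\!(t)\!))$, put
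\[
X^0_x(b)=\{g\CI\mid g^{-1}b\s(g)\in\CI x\CI\},\qquad
Y^0_x(\gamma)=\{g\CI\mid g^{-1}\gamma g\in\CI x\CI\},
\]
where in both cases $\det g$ is required to be a unit.

\begin{proposition}[{\cite{GH10,He14,He23}}]\label{prop:DL}
Let $Z_x$ stand for $X^0_x(b)$ or for $Y^0_x(\gamma)$, and let $s$ be a simple affine reflection. Up to universal homeomorphisms, the following statements hold.
\begin{enumerate}[(a)]
\item If $\ell(sxs)=\ell(x)$, then $Z_x\cong Z_{sxs}$.
\item If $\ell(sxs)=\ell(x)-2$, then $Z_x$ is the disjoint union of a Zariski-locally trivial $\BA^1$-bundle over $Z_{sxs}$ and a Zariski-locally trivial $\mathbb G_m$-bundle over $Z_{sx}$.
\item If $x$ has minimal length in its conjugacy class and $Z_x\neq\emptyset$, then $x$ has the same Newton point as $b$, respectively $\gamma$.
\end{enumerate}
\end{proposition}

By He--Nie \cite{HN14}, conjugations as in (a) and (b) lead from any $x$ to an element of minimal length in its conjugacy class.

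\section{Reduction to lattice chains}\label{sec:lattices}
\subsection{The group and the coweight}

\begin{proposition}\label{prop:type}
Let $(G,\mu,b,K)$ be primitive, and suppose that some connected component $Z$ of $X(\mu,b)_K$ is irreducible. Then the datum has type $(n,k\omega_1,V)$ or $(n,\omega_k,V)$ with $\gcd(k,n)=1$.
\end{proposition}
\begin{proof}
The generic point of $Z$ lies in a Schubert variety, so all of $Z$ does. By Theorem~\ref{thm:known}~(b), the kernel of $\BJ_b(F)\to\pi_1(G)$ stabilizes $Z$ and is therefore bounded. This kernel has finite index, so $\BJ_b$ contains no non-trivial split torus. Hence $b$ is not $\s$-conjugate into a proper standard Levi subgroup, i.e.\ $b$ is superbasic. By \cite[Lemma~3.1.1]{CKV15}, we have $G=\Res_{E/F}\PGL_n$, and the Kottwitz point of $b$ is prime to $n$.

Lift the datum to $\Res_{E/F}\GL_n$. Write $\mu=(\mu_1,\dotsc,\mu_d)$, and let $m$ be the sum of all entries of all $\mu_i$. The group $\BJ_b(F)$ is the unit group of a division algebra, and it permutes the connected components transitively. Choose a hyperspecial subgroup $K'\supseteq K$. By Theorem~\ref{thm:known}~(a) and~(b), the connected components of $X(\mu,b)_{K'}$ are irreducible. By part~(d), the weight
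\[
\lambda(b)=\bigl(\lfloor im/n\rfloor-\lfloor(i-1)m/n\rfloor\bigr)_{1\leq i\leq n}
\]
has multiplicity one in the $\GL_n$-module $V_{\mu_1}\otimes\dotsb\otimes V_{\mu_d}$.

This weight is minuscule. So it occurs in every irreducible summand, with multiplicity at least that of any other weight of the summand. Thus the tensor product is irreducible and all its weights have multiplicity one. Irreducibility forces all but one of the $\mu_i$ to be central. Up to duality and twist, the irreducible $\GL_n$-modules with one-dimensional weight spaces are the symmetric and exterior powers of the standard module \cite[\S4.6]{How95}. Finally, $k\equiv\pm m\pmod n$.
\end{proof}

\subsection{Stable lattices}\label{sec:stable}
Fix a datum of one of the two types in Proposition~\ref{prop:type}. A point of $X(\mu,b)_K$ is a $d$-tuple of lattice chains. If $\mu_i$ is central, then the $i$-th chain is determined by the preceding one. So $X(\mu,b)_K$ is also an affine Deligne--Lusztig variety for $\GL_n$ over $E$. From now on we take $F=E$, and write $q$ for the cardinality of its residue field.

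Let $N=\breve F^n$ have basis $e_0,\dotsc,e_{n-1}$, and define $e_i$ for all $i\in\BZ$ by $e_{i+n}=\pi e_i$. We may assume that $\Phi=b\s$ is given by $\Phi e_i=e_{i+k}$. Define an operator $\Psi$ and an integer $l$ as follows:
\[
\begin{array}{llll}
\text{case (S):}&\lambda=k\omega_1,&\Psi=\pi,&l=n;\\
\text{case (E):}&\lambda=\omega_k,&\Psi=\pi\Phi^{-1},&l=n-k.
\end{array}
\]
In case (E) we assume $k\leq l$, using duality. In both cases $\Psi e_i=e_{i+l}$ and $\gcd(k,l)=1$.

Call an $\CO$-lattice $L\subset N$ \emph{stable} if $\Phi L\subseteq L$ and $\Psi L\subseteq L$. This says that the relative position of $L$ and $\Phi L$ is at most $\lambda$. Let $\Lambda_i$ be the span of the $e_j$ with $j\geq i$. Let $\vol L$ be the index of $L$ relative to $\Lambda_0$, so that $\vol\Lambda_i=i$.

Admissibility can be checked vertex by vertex \cite{HH17}. Hence each connected component of $X(\mu,b)_K$ is isomorphic to the variety $Y_V$ of decreasing chains $(L_j)_{j\in\BZ,\ j\bmod n\in V}$ of stable lattices with
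\[
\vol L_j=j,\qquad L_{j+n}=\pi L_j.
\]
The linear map $e_i\mapsto e_{i+1}$ identifies $Y_V$ with $Y_{V+1}$.

We use the semimodules of de Jong--Oort \cite{dJO00}. The \emph{order} of $v\in N\setminus\{0\}$ is the largest $i$ with $v\in\Lambda_i$. Let $\Delta(L)$ be the set of orders of non-zero elements of $L$. For $L'\subseteq L$, the length of $L/L'$ is $\#(\Delta(L)\setminus\Delta(L'))$. If $\pi L\subseteq L'$, then any elements of $L$ with these orders form a basis of $L/L'$.

Let $\Gamma=\BZ_{\geq0}k+\BZ_{\geq0}l$. It contains $n$, and it misses exactly $\delta=(k-1)(l-1)/2$ non-negative integers. If $L$ is stable and $m=\min\Delta(L)$, then $\Delta(L)\supseteq m+\Gamma$. Therefore
\begin{equation}\label{eq:order}
m\geq\vol L-\delta,\qquad\text{with equality if and only if }\Delta(L)=m+\Gamma.
\end{equation}
In particular $Y_V$ is bounded, hence projective. We call $L$ \emph{cyclic} if equality holds. The cyclic lattices form an open subset of $Y_{\{j\}}$, given by $L\not\subseteq\Lambda_{j-\delta+1}$. It is non-empty, as it contains the span of the $e_{j-\delta+\gamma}$ for $\gamma\in\Gamma$.

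If $k=1$, then $\delta=0$ and the stable lattices are the $\Lambda_j$. So $Y_V$ is a point for every $V$.

\section{Schubert varieties of rank two}\label{sec:ranktwo}
\subsection{Definition and resolution}
Let $(\CD,A,u)$ be one of the following triples:
\begin{itemize}
\item the ring $\CD=\CO$, with $A=\pi$ and $u=1$;
\item the skew power series ring $\CD=\bk[\![A]\!]$ with $Aa=a^qA$ for $a\in\bk$, and $u=q$.
\end{itemize}

\begin{definition}
Let $S_g$ be the projective perfect variety of left submodules of colength $g$ in $\CD^2$.
\end{definition}

\begin{lemma}\label{lem:identify}
Suppose that $\{k,l\}=\{2,2g+1\}$ with $g\geq1$. Then $Y_{\{0\}}\cong S_g$, where $u=1$ if $n=2$ and $u=q$ if $k=2$.
\end{lemma}
\begin{proof}
Here $\delta=g$. Let $A$ be the one of $\Phi,\Psi$ that raises orders by two. By \eqref{eq:order}, a stable lattice of volume $g$ lies in $\Lambda_0$. Conversely, an $A$-stable lattice of colength $g$ in $\Lambda_0$ contains $A^g\Lambda_0=\Lambda_{2g}$. So it is also stable under the other operator. It remains to identify $\Lambda_0/\Lambda_{2g}$ with $\CD^2/A^g\CD^2$. This is clear for $n=2$. For $k=2$ we have $n>2g$, so $\Lambda_0/\Lambda_{2g}$ is a $\bk$-vector space, with basis $A^ie_0,A^ie_1$ for $0\leq i<g$.
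\end{proof}

The submodules contained in $A\CD\oplus\CD$ form a closed copy of $S_{g-1}$ in $S_g$. Every other point is generated by $(1,c)$ and $(0,A^g)$ for a unique $c\in\CD/A^g\CD$. So we have a filtration
\begin{equation}\label{eq:cells}
S_0\subset S_1\subset\dotsb\subset S_g,\qquad S_i\setminus S_{i-1}\cong\BA^i.
\end{equation}
Let $\widetilde S_g$ be the variety of flags $\CD^2=L_0\supset L_1\supset\dotsb\supset L_g$ with $L_i\in S_i$. It is an iterated $\BP^1$-bundle. The map $\rho:\widetilde S_g\to S_g$ sending a flag to $L_g$ is surjective, so $S_g$ is irreducible. It is an isomorphism over the open subset $S_g^\circ=S_g\setminus AS_{g-2}$ where $\CD^2/L$ is a cyclic module.

\begin{proposition}\label{prop:ratsmooth}
The variety $S_g$ is normal and rationally smooth.
\end{proposition}
\begin{proof}
For a lattice $L$ in $\CD[A^{-1}]^2$, let $d(L)\geq0$ be the difference of its two elementary divisors relative to $\CD^2$. Consider the $\BP^1$ of lattices that contain $L$ with index one. If $d(L)>0$, then $d$ takes the value $d(L)-1$ at one of its points and $d(L)+1$ at all others. If $d(L)=0$, it takes the value $1$ everywhere.

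Stratify the fibre $\rho^{-1}(L)$ by the sequence $(d(L_j))_j$, and choose $L_{g-1},L_{g-2},\dotsc$ in turn. Each stratum is a tower of bundles whose fibres are points, $\BA^1$ or $\BP^1$, and the shape of the tower depends only on the sequence. So the fibre has no odd cohomology. Its Betti numbers depend only on $g$ and $d(L)$, and not on $\CD$.

For $\CD=\bk[\![t]\!]$, the map $\rho$ is the usual convolution map, which is semismall with connected fibres. Hence the same holds for every $\CD$. The normalization of $S_g$ is then finite and bijective, so it is an isomorphism of perfect schemes.

By the decomposition theorem, $R\rho_*\BQ_\ell[g]$ is a sum of intersection complexes of the varieties $A^iS_{g-2i}$. Their coefficient systems are the top cohomology sheaves of the fibres. These are constant, with one basis element for each sequence whose stratum has dimension $i$. Thus the multiplicities do not depend on $\CD$. By induction on $g$, neither do the stalks of the intersection complex of $S_g$. For $\CD=\bk[\![t]\!]$, their total dimensions are the weight multiplicities of a representation of $\GL_2$ \cite{Lus83}, and these equal one. So the intersection complex is $\BQ_\ell[g]$.
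\end{proof}

\subsection{Integral cohomology}
Put $[i]_u=1+u+\dotsb+u^{i-1}$, and define $[i]_u!$ and $\binom gi_u$ accordingly. By \eqref{eq:cells}, the group $H^{2i}(S_g,\BZ_\ell)$ is free of rank one for $0\leq i\leq g$ and restricts isomorphically to $S_i$. Let $y_i$ be a generator.

\begin{lemma}\label{lem:ring}
Up to a unit of $\BZ_\ell$, we have $y_iy_{g-i}=\binom gi_u\,y_g$.
\end{lemma}
\begin{proof}
Let $h$ be the first Chern class of the line bundle $\det(\CD^2/L)$ on $S_g$. For $\CD=\CO$ of mixed characteristic, this bundle is constructed in \cite{BS17}. On $\widetilde S_g$ we have $h=h_1+\dotsb+h_g$, where $h_i$ is the class of $\CL_i=L_{i-1}/L_i$.

Multiplication by $A$ gives a linear map $\CL_i^{\otimes u}\to\CL_{i+1}$. It is invertible away from the divisor $D_i=\{L_{i+1}=AL_{i-1}\}$. Hence $h_{i+1}-uh_i$ lifts to cohomology with support in $D_i$. Now $\rho(D_i)\subseteq AS_{g-2}$ has dimension at most $g-2$, so $h^{g-1}$ vanishes on $D_i$. It follows that $h^{g-1}h_{i+1}=u\,h^{g-1}h_i$, and thus
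\[
h^g=[g]_u\,h^{g-1}h_1.
\]
The class $h_1$ is pulled back from a generator of $H^2(S_1,\BZ_\ell)$, and the fibres of $\widetilde S_g\to S_1$ are copies of $\widetilde S_{g-1}$. By induction, $h^g$ is $[g]_u!$ times a generator of the top cohomology. Applying this to each $S_i\subseteq S_g$ gives $h^i=[i]_u!\,y_i$ up to a unit. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:smooth}
For $g\geq1$, the following are equivalent.
\begin{enumerate}[(a)]
\item The variety $S_g$ is smooth.
\item The variety $S_g$ is $\BZ_\ell$-smooth for all $\ell\neq p$.
\item Either $g=1$, or $u=1$ and $g=p\in\{2,3\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (a) implies (b). Assume (b) and $g\geq2$. By Poincar\'e duality and Lemma~\ref{lem:ring}, every $\binom gi_u$ is a power of $p$. Since $[g]_q>1$ is prime to $p$, we must have $u=1$. Then $g$ and $g(g-1)/2$ are powers of $p$. As $g-1$ is prime to $p$, it divides $2$. This proves (c).

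Now assume (c). Since $S_1=\BP^1$, we may suppose $u=1$ and $g=p\leq3$. The open subset $S_g^\circ$ is smooth, and its complement is a single $\GL_2(\CO)$-orbit.

First let $\CO=\bk[\![t]\!]$. Consider the open subset where $e_0,e_1,te_1,\dotsc,t^{g-2}e_1$ form a basis of $\CO^2/L$. It meets the closed orbit. Its points correspond bijectively, by taking column spans, to the matrices
\[
\begin{pmatrix}t-z&x\\ y+(t-z)c(t)&f(t)\end{pmatrix}
\]
of determinant $t^g$. Here $x,y,z\in\bk$, the polynomial $c$ has degree at most $g-3$, and $f$ is monic of degree $g-1$. Given $x,y,z$ and $c$, such an $f$ exists if and only if $xy+z^g=0$, and it is then unique. So this subset is
\[
\BA^{g-2}\times\{xy+z^p=0\}.
\]
The second factor maps to the $(x,y)$-plane by a universal homeomorphism, so its perfection is smooth.

Now let $\CO$ have mixed characteristic. We show that $S_g$ is isomorphic to its counterpart over $\bk[\![t]\!]$. The variety $S_g^\circ=\BP^1(\CO/\pi^g)$ is glued from two copies of $\CO/\pi^g$ along the inversion of units. Teichm\"uller expansions identify each copy with $\BA^g$. The formula
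\[
\bigl([a_0](1+[a_1]\pi+[a_2]\pi^2)\bigr)^{-1}\equiv[a_0^{-1}]\bigl(1+[-a_1]\pi+[a_1^2-a_2]\pi^2\bigr)
\]
holds modulo $\pi^2$ for all $p$, and modulo $\pi^3$ for odd $p$. So in our two cases the gluing map, and hence $S_g^\circ$, does not depend on $\CO$.

The projective variety $S_g$ is normal, and $S_g\setminus S_g^\circ$ has codimension two. Therefore
\[
S_g=\Proj\bigoplus_{r\geq0}H^0(S_g^\circ,\CL^{\otimes r})
\]
for any ample line bundle $\CL$ on $S_g$. The Picard group of $S_g^\circ$ has rank one, because $S_g^\circ$ is smooth and contains $\BA^g$ with irreducible complement. So the restrictions of ample bundles from the two compactifications are proportional. The ratio is positive, since large powers of both have sections and $S_g^\circ$ has only constant functions. Thus the two compactifications agree.
\end{proof}

\section{The classification}\label{sec:classification}
We return to the setting of \S\ref{sec:stable}, and assume $k\geq2$ until \S\ref{sec:proofs}.

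\subsection{Hyperspecial level}
Let $\overline J_{k,l}$ be the \emph{Jacobi factor} of the singularity $x^k=y^l$. It is the complex variety of fractional ideals of $\BC[\![\varpi^k,\varpi^l]\!]$ in $\BC(\!(\varpi)\!)$ that have index zero relative to $\BC[\![\varpi]\!]$.

\begin{proposition}\label{prop:compare}
We have $P(Y_{\{0\}})=P(\overline J_{k,l})$.
\end{proposition}
\begin{proof}
Put $t=\varpi^n$, and let $\gamma\in\GL_n(\BC(\!(t)\!))$ be multiplication by $\varpi^k$. We claim that $X^0_x(b)$ and $Y^0_x(\gamma)$ are quasi-compact and have the same virtual Poincar\'e polynomial for all $x\in\widetilde W$. By Proposition~\ref{prop:DL} and induction on $\ell(x)$, we may assume that $x$ has minimal length in its conjugacy class.

Both varieties are empty unless $x$ has Newton point $(k/n,\dotsc,k/n)$. In that case the finite part of $x$ is an $n$-cycle, since $\gcd(k,n)=1$. Such elements form a single conjugacy class, and this class contains an element of length zero. So $\ell(x)=0$. Then $X^0_x(b)$ consists of the complete chains with $\vol L_i=i$ and $\Phi L_i=L_{i+k}$. Choose integers with $ak+cn=1$. The operator $\Phi^a\pi^c$ maps $L_i$ into itself and raises orders by one, which forces $L_i=\Lambda_i$. Hence $X^0_x(b)$ is a point. The same argument applies to $Y^0_x(\gamma)$, and the claim follows.

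Sum the claim over all $x$ in the double cosets of the finite Weyl group attached to dominant coweights $\lambda'\leq\lambda$. The two sums are the polynomials of the full flag bundles over $Y_{\{0\}}$ and over $\overline J_{k,l}$. Dividing by the polynomial of the flag variety finishes the proof.
\end{proof}

\begin{corollary}\label{cor:palindromic}
If $\min(k,l)\geq3$, then $Y_{\{0\}}$ is not rationally smooth.
\end{corollary}
\begin{proof}
Put $r=\min(k,l)$ and $s=\max(k,l)$. Let $D_0$ be the Young diagram with rows $\lfloor is/r\rfloor$ for $1\leq i<r$. It has $\delta$ boxes. Piontkowski \cite{Pio07} paves $\overline J_{k,l}$ by affine spaces, and Gorsky--Mazin \cite{GM13} deduce
\[
P(\overline J_{k,l})=\sum_{D\subseteq D_0}\bq^{|D|},
\]
where $D$ runs over Young diagrams. The coefficient of $\bq$ is $1$. The rows of $D_0$ have distinct positive lengths, so the coefficient of $\bq^{\delta-1}$ is $r-1\geq2$. Thus the polynomial is not palindromic.
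\end{proof}

\subsection{Deeper level}

\begin{proposition}\label{prop:deeper}
Suppose that $\#V\geq2$ and that $Y_V$ is irreducible. Then we are in case (E), $k=2$, and $V$ is a translate of $\{0,2\}$.
\end{proposition}
\begin{proof}
Choose two elements of $V$. After a translation, they are $0$ and $j$ with $0<j<n$. By Theorem~\ref{thm:known}~(a), the variety $Y_{\{0,j\}}$ of pairs $\pi L\subset L'\subset L$ is irreducible and surjects onto both $Y_{\{0\}}$ and $Y_{\{j\}}$. So $L$ and $L'$ are both cyclic on a dense open subset $U$. There
\[
\Delta(L)=-\delta+\Gamma,\qquad\Delta(L')=j-\delta+\Gamma.
\]
The inclusions $\pi L\subset L'\subset L$ give $j\in\Gamma$ and $n-j\in\Gamma$.

In case (S), the elements of $\Gamma$ below $n$ are multiples of $k$. Then $k$ divides $n$, a contradiction. So we are in case (E), with $2\leq k<l$. The only way to write $n=k+l$ as a sum of copies of $k$ and $l$ is the obvious one. Applying this to the gaps between consecutive elements of $V$, which lie in $\Gamma$ and add up to $n$, we find that $V$ is a translate of $\{0,k\}$. Take $j=k$.

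Let $(L,L')\in U$ and let $v\in L$ have order $-\delta$. Since $\Gamma\setminus(k+\Gamma)=\{0,l,\dotsc,(k-1)l\}$, the vectors $v,\Psi v,\dotsc,\Psi^{k-1}v$ form a basis of $L/L'$. Thus $\Psi$ has a one-dimensional kernel on $L/L'$. As $\Psi\Phi=\pi$ vanishes there, $\Phi$ has rank at most one on $L/L'$. This is a closed condition, so it holds on all of $Y_{\{0,k\}}$.

On the other hand, if $L$ is cyclic, then $L/\Psi L$ has basis $v,\Phi v,\dotsc,\Phi^{l-1}v$. So $L'=\Phi^kL+\Psi L$ is a stable lattice of colength $k$ in $L$ that contains $\pi L$. The rank of $\Phi$ on $L/L'$ is $k-1$. Hence $k=2$.
\end{proof}

\begin{proposition}\label{prop:twovertices}
In case (E) with $k=2$ and $n=2g+3$, the variety $Y_{\{0,2\}}$ is irreducible. It is $\BP^1\times\BP^1$ if $g=1$, and it is not rationally smooth if $g\geq2$.
\end{proposition}
\begin{proof}
Translate so that $\vol L=g$ and $\vol L'=g+2$, and write $L'=\Phi L''$. By the proof of Lemma~\ref{lem:identify}, both $L$ and $L''$ range over $S_g$. The inclusion $\pi L\subseteq\Lambda_{2g+3}\subseteq L'$ is automatic. Identifying $\Lambda_0/\Lambda_{2g+2}$ with $\CD^2/A^{g+1}\CD^2$, we get
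\[
Y_{\{0,2\}}\cong\{(L,L'')\in S_g\times S_g\mid AL''\subseteq L\}.
\]
If $AL''\subseteq L$, then $L+L''\subseteq A^{-1}L$. Equality would give $L''=A^{-1}L$ by Nakayama's lemma, which is impossible. So the condition says that $L=L''$ or $L+L''\in S_{g-1}$.

Consider the triples $(M,L,L'')$ with $M\in S_{g-1}$ and $L,L''\subset M$. They form a $\BP^1\times\BP^1$-bundle over $S_{g-1}$. This bundle surjects onto $Y_{\{0,2\}}$, and the map is an isomorphism away from the diagonal. Irreducibility and the case $g=1$ follow. By \eqref{eq:cells},
\[
P(Y_{\{0,2\}})=(1+\bq+\dotsb+\bq^g)+(\bq+\bq^2)(1+\bq+\dotsb+\bq^{g-1}).
\]
This polynomial has degree $g+1$. For $g\geq2$, the coefficients of $\bq$ and $\bq^g$ are $2$ and $3$, so it is not palindromic.
\end{proof}

\subsection{Proof of the main result}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each property in the theorem implies that the connected components are irreducible. By Proposition~\ref{prop:type}, we may therefore assume that they are copies of $Y_V$. If $k=1$, they are points. Let $k\geq2$.

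(a) For $\#V\geq2$, apply Propositions~\ref{prop:deeper} and~\ref{prop:twovertices}. Let $V=\{0\}$. All weights of $V_\lambda$ have multiplicity one. By Theorem~\ref{thm:known}~(d) and~(e), the group $\BJ_b(F)$ acts transitively on the irreducible components, with parahoric stabilizers. The unit group of a division algebra has only one parahoric subgroup, and it is the stabilizer of $Y_{\{0\}}$. So $Y_{\{0\}}$ is irreducible.

(b) For $\#V\geq2$, apply (a) and Proposition~\ref{prop:twovertices}. For $V=\{0\}$, Corollary~\ref{cor:palindromic}, Lemma~\ref{lem:identify} and Proposition~\ref{prop:ratsmooth} show that rational smoothness is equivalent to $\min(k,l)=2$. This gives the three families.

(c) Only these three families remain to be considered. Their components are the varieties $S_g$, with $u=1$ for the first family and $u=q$ for the other two. Proposition~\ref{prop:smooth} gives the table and the last assertion.
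\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Suppose that $X(\mu,b)_K$ is smooth. Write a connected component as a product, as in Theorem~\ref{thm:known}~(c). By \S\ref{sec:cohsmooth}, each factor is irreducible and $\BZ_\ell$-smooth for all $\ell\neq p$. By Proposition~\ref{prop:type}, it is some $Y_V$, so it occurs in the table of Theorem~\ref{thm:main}~(c). The last two rows require $p\leq3$ and a non-minuscule coweight, so they are excluded. The converse is clear.
\end{proof}

\end{document}
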